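# Resonances of all orders in the synchronization of limit cycle oscillators by colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uncoupled limit cycle oscillators that share a colored noise can synchronize or form clusters. The known distribution of their phase difference is of first order in the common noise intensity $D$, and it involves the power spectrum only at harmonics of the natural frequency. We prove a formula that includes resonances of all orders. It contains finitely many powers of $D$. Its error is $O(D^{1/2-\delta})$, uniformly for independent noise intensities between $D$ and any fixed power of $D$. The formula shows that noise with no power at any harmonic can synchronize oscillators and that clusters can have unequal weights. It also shows that the number of clusters falls along a chain of divisors as the independent noise is reduced.

## Introduction

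A fluctuating input can bring uncoupled systems into step, as experiments on neurons and lasers show [1,2]. For limit cycle oscillators, Teramae and Tanaka explained this by phase reduction [3]. Nakao *et al.* found the probability density function (PDF) of the phase difference $\theta$ under common and independent white noises [4]. Kurebayashi, Fujiwara and Ikeguchi [5] extended it to colored noises of intensities $D$ and $\epsilon$:

$$f(\theta)\propto\frac{1}{D[g(0)-g(\theta)]+\epsilon h(0)}.\tag{1}$$

Here $g$ and $h$ depend on the noise spectra only at multiples of the natural frequency $\omega$. Related studies treat detuned or heterogeneous oscillators [6,7] and the design of filters that produce prescribed clusters [8]. Amplitude fluctuations were shown not to affect phase diffusion at leading order [9]. To our knowledge, all these formulas for the PDF are of first order in $D$.

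However, first order is not always enough. If the spectrum vanishes at the harmonics, eq. (1) predicts no synchronization. If $g$ has period $2\pi/n$, it predicts $n$ equal peaks for every small $\epsilon$, even when the neglected terms are much larger than $\epsilon$.

In this Letter, we determine the PDF for the full oscillator equations when $\epsilon$ is as small as any power of $D$. The result settles both cases, and it proves eq. (1), with an error bound, in the range where that equation is valid.

Several ideas have precedents. Higher-order scattering by band-limited disorder is known in Anderson localization [10,11]. Obstructions to conjugating random circle maps to rotations are studied in ref. [12], and multiscale clustering by white noise with prescribed harmonics in ref. [13]. Our tools are random normal forms [14], Gordin's martingale decomposition [15] and perturbed test functions [16]. The new step is to organize the normal form by subgroups of harmonics, which makes the diffusion approximation uniform in $\epsilon$.

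## Model

As in ref. [5], we consider two members of an ensemble,

$$\dot X^{(j)}=F(X^{(j)})+\sqrt D\,G(X^{(j)})\xi(t)+\sqrt\epsilon\,H(X^{(j)})\eta^{(j)}(t),\qquad j=1,2.\tag{2}$$

The functions $F,G,H$ are smooth. The flow $\Phi_t$ of $F$ has an exponentially stable cycle $S(\psi)$ of period $T_0=2\pi/\omega$. Its asymptotic phase $\phi(x)$ is smooth on the basin and satisfies $F\cdot\nabla\phi=\omega$ [17]. Phase oscillators, whose state space is the circle, are also allowed. We set $\theta=\phi(X^{(1)})-\phi(X^{(2)})$, assigning it an arbitrary value if a trajectory has left the basin.

Let $W=(W^0,W^1,W^2)$ consist of three independent two-sided vector Lévy processes, with $W^1$ and $W^2$ equal in law. Let $u(x)$ be a smooth function on a compact set that depends on the increments of $W$. We write $u(x,t)$ for its time shift, and $u^L$ for its conditional expectation given the increments in $[-L,L]$. We call $u$ *local* if, for every $r$, all moments of $\|u\|_{C^r}$ are finite and all moments of $\|u-u^L\|_{C^r}$ decay faster than any power of $L$. Sums, products and $x$-derivatives of local functions are local.

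For a local function $u(\psi)=\sum_l u_le^{il\psi}$ on the circle, we define the *resonant power*

$$\mathcal P_l[u]=\int_{-\infty}^{\infty}d\tau\,e^{il\omega\tau}\,\mathrm{Cov}\big(u_l(\tau),u_l(0)\big)\ge0,$$

where the covariance conjugates its second argument. This is the power spectrum of $u_l$ at frequency $-l\omega$, and it decays rapidly in $l$. Parseval's identity gives, for every $x$,

$$\lim_{t\to\infty}\frac1t\,\mathrm{Var}\int_0^t u(x+\omega\tau,\tau)\,d\tau=\sum_l\mathcal P_l[u].\tag{3}$$

We write $\Pi_m u$ for the part of $u$ with harmonics in $m\mathbb Z$, so $\Pi_0$ is the phase average. For functions on the state space, $\mathcal P_l$ and $\Pi_m$ act on the restriction to the cycle.

We make three assumptions.

(i) The noise $\xi$ is a zero-mean local functional of $W^0$. Each $\eta^{(j)}$ is the same zero-mean local functional of $W^j$.

(ii) The constant $h=\sum_l\mathcal P_l[H\eta\cdot\nabla\phi]$ is positive. It equals $h(0)$ in eq. (1).

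(iii) The initial states lie in a compact subset $\mathcal K$ of the basin. Together with the past of $W$, they are independent of the increments of $W$ after time $0$.

Assumption (i) covers Gaussian or non-Gaussian white noise with all moments, passed through a bounded, rapidly decaying filter. The filter need not be causal, so band-limited noise is included.

## Phase reduction

Put $\sigma=\sqrt D$ and $s=\sqrt\epsilon$. Let $U$ be a compact sublevel set of a smooth Lyapunov function of the cycle, with $\mathcal K$ in its interior. For each oscillator we seek a noise-dependent phase $\Psi$ on $U$ and a velocity $V$,

$$\Psi=\phi(x)+\sum\sigma^ps^q\Psi_{pq}(x,t),\qquad V=\sum\sigma^ps^qV_{pq}(\psi,t),$$

where the sums run over $1\le p+q\le K$. Through total order $K$, we require

$$(\partial_t+F\cdot\nabla)\Psi+(\sigma G\xi+sH\eta)\cdot\nabla\Psi=\omega+V(\Psi,t).\tag{4}$$

Then $\Psi(X(t),t)$ obeys a closed phase equation up to that order. The coefficient of $\sigma^ps^q$ reads

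$$(\partial_t+F\cdot\nabla)\Psi_{pq}+R_{pq}=V_{pq}(\phi,t),\tag{5}$$

$$R_{pq}=G\xi\cdot\nabla\Psi_{p-1,q}+H\eta\cdot\nabla\Psi_{p,q-1}-\Gamma_{pq}.$$

Here $\Psi_{00}=\phi$, and terms with a negative index vanish. The term $\Gamma_{pq}$ is the coefficient of $\sigma^ps^q$ in the Taylor expansion of $V(\Psi,t)-V(\phi,t)$. Thus $R_{pq}$ involves only lower orders.

Harmonics without resonant power can be removed from $V$.

**Lemma 1.** *Let $R$ be local on $U$, and suppose that $\mathcal P_l[R]=0$ for all $l\notin m\mathbb Z$. Then there is a local $u$, given explicitly in Appendix A, such that*

$$(\partial_t+F\cdot\nabla)u+R=(\Pi_mR)(\phi,t).$$

Starting from $m_0=0$, we use this lemma to solve eq. (5) recursively, with

$$m_p=\gcd\big(m_{p-1},\{l:\mathcal P_l[R_{p0}]>0\}\big),\qquad V_{p0}=\Pi_{m_p}R_{p0},\qquad V_{pq}=\Pi_1R_{pq}\quad(q\ge1).\tag{6}$$

The gcd is $0$ if no nonzero integer occurs. The terms with $q=0$ depend only on $W^0$ and are common to both oscillators.

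The groups $m_p\mathbb Z$ increase with $p$, so they change only at finitely many orders $k_1<\dots<k_J$, where $J=0$ is possible. We put $n_i=m_{k_i}$. Each $n_{i+1}$ is a proper divisor of $n_i$. For a nonzero $l$ in one of these groups, let $k(l)$ be the first $p$ with $l\in m_p\mathbb Z$. Define

$$g_l=\mathcal P_l[R_{k(l),0}],\qquad \gamma_i(\theta)=\sum_{l:\,k(l)=k_i}g_l\,(1-\cos l\theta).\tag{7}$$

None of these quantities depends on $D$, $\epsilon$ or $K$.

## Effective Langevin description

The effective diffusion coefficient and the PDF are

$$v(\theta)=2\Big[\sum_{i=1}^JD^{k_i}\gamma_i(\theta)+\epsilon h\Big],\qquad f(\theta)=\frac{\nu}{v(\theta)},\tag{8}$$

where $\nu$ normalizes $f$. This is the stationary density of the driftless Itô equation with variance rate $v$. Our main result is that it describes eq. (2).

**Theorem 2.** *Assume (i)–(iii), and fix $M\ge1$ and $\delta>0$. There is a constant $C$ such that, for all sufficiently small $D$, all $D^M\le\epsilon\le D$, all $0<T\le D^{-M}$, and every $2\pi$-periodic $\varphi$ with Lipschitz constant at most one,*

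$$\left|\frac1T\int_0^T\mathbb E\,\varphi(\theta(t))\,dt-\int_{-\pi}^{\pi}\varphi f\,d\theta\right|\le C\Big(D^{1/2-\delta}+\frac1{\epsilon T}\Big).\tag{9}$$

The proof is in Appendix B. Since $M$ is arbitrary, one may take $T=1/(\epsilon\sqrt D)$, which makes the last term negligible. A finite horizon is used because unbounded noise can eventually drive an oscillator out of the basin. For a stationary solution with the independence property in (iii), the theorem bounds the error of the stationary law by $CD^{1/2-\delta}$ plus $2\pi$ times the probability that a state lies outside $\mathcal K$.

Equation (8) determines the number and weights of the peaks of $f$.

**Corollary 3.** *Let $D\to0$ with $D^M\le\epsilon\le D$. If $J=0$ or $\epsilon\gg D^{k_1}$, the PDF becomes uniform. If $\epsilon\ll D^{k_1}$, it concentrates at the points $\theta_a=2\pi a/n_1$, with weights asymptotically proportional to $v(\theta_a)^{-1/2}$. In particular:*

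- *For $D^{k_{i+1}}\ll\epsilon\ll D^{k_i}$ there are $n_i$ equal peaks. For $i=J$ the lower restriction is absent.*
- *For $\epsilon=\kappa D^{k_{i+1}}$ there are $n_i$ peaks, with weights proportional to $[\kappa h+\gamma_{i+1}(2\pi a/n_i)]^{-1/2}$.*

A frequency mismatch can also be included.

**Corollary 4.** *Add a smooth term $\Delta F_1(X^{(1)})$ to the first oscillator, where $F_1\cdot\nabla\phi$ has mean one on the cycle and $|\Delta|\le\sqrt{D\epsilon}$. Then eq. (9) holds with $f$ the normalized periodic solution of $\frac12(vf)''=\Delta f'$.*

Both corollaries are proved in Appendix C.

## Fourier representation

Let $Y_l$ be the Fourier coefficients of $Z=G^\top\nabla\phi$ on the cycle, and let $P(\Omega)$ be the spectral matrix of $\xi$. Since $R_{10}=Z\cdot\xi$,

$$\mathcal P_l[R_{10}]=Y_l^\dagger P(l\omega)Y_l.$$

These are the Fourier coefficients of $g$ in ref. [5], so the term of order $D$ in eq. (8) reproduces eq. (1).

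We can now say when eq. (1) is valid. If no $k_i$ exceeds one, as happens when $m_1=1$, it holds throughout the range of Theorem 2. Otherwise, let $k$ be the smallest $k_i>1$. Then eq. (1) holds for $\epsilon\gg D^k$ and gives the wrong limit for $\epsilon=O(D^k)$.

The second order also has a closed form. Let $\xi$ be scalar, linearly filtered Gaussian white noise. On the cycle, $G^\perp=G-Z\,dS/d\psi$ is the part of a kick that is tangent to the isochron. Its effect on the phase sensitivity after a time $\tau$ is

$$B(\psi,\tau)=\nabla Z\big(S(\psi+\omega\tau)\big)\cdot\big[\partial_x\Phi_\tau(S(\psi))\,G^\perp(\psi)\big].$$

This decays exponentially in $\tau$. We denote its transform by

$$B_l(\Omega)=\frac1{2\pi}\int_{-\pi}^{\pi}d\psi\int_0^\infty d\tau\,e^{i\Omega\tau-il\psi}B(\psi,\tau).$$

Appendix D shows that, for $l\notin m_1\mathbb Z$,

$$\mathcal P_l[R_{20}]=\frac1{4\pi}\int_{-\infty}^{\infty}|\mathcal T_l(\Omega)|^2P(\Omega)P(\Omega+l\omega)\,d\Omega,\tag{10}$$

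$$\mathcal T_l(\Omega)=\sum_n\frac{(l-2n)Y_nY_{l-n}}{\Omega+n\omega}+B_l(\Omega)+B_l(-l\omega-\Omega).\tag{11}$$

Thus any two noise frequencies whose sum is a harmonic can contribute, whether or not they are harmonics themselves.

## Examples

The first example is the Stuart–Landau oscillator with real additive Gaussian noise,

$$\dot A=(1+ic_0)A-(1+ic_2)|A|^2A+\sqrt D\,\xi,$$

together with any independent noise satisfying (ii). Here $\omega=c_0-c_2>0$. We take a notched spectrum, $P(\omega)=0$, for which eq. (1) is uniform.

With $\rho=\ln|A|$ and $\phi=\arg A-c_2\rho$, we have

$$Z=\mathrm{Im}\big[(1-ic_2)e^{-(1+ic_2)\rho-i\phi}\big].$$

Near the cycle, $\rho$ relaxes at rate $2$ and is driven by $\sqrt D\,\xi\cos\phi$. Hence

$$B=(1+c_2^2)e^{-2\tau}\cos\psi\,\sin(\psi+\omega\tau).$$

The sum in eq. (11) vanishes for $l\ne0$, and $B_2(\Omega)=(1+c_2^2)/\{4i[2-i(\Omega+\omega)]\}$. Only $l=\pm2$ contribute:

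$$g_{\pm2}=\frac{(1+c_2^2)^2}{4\pi}\int_{-\infty}^{\infty}\frac{P(\omega+x)P(\omega-x)}{(4+x^2)^2}\,dx.\tag{12}$$

If this integral is positive, then $k_1=n_1=2$. For $\epsilon\gg D^3$ we obtain

$$f(\theta)\propto\frac1{2D^2g_2(1-\cos2\theta)+\epsilon h}.$$

Two equal clusters therefore form when $D^3\ll\epsilon\ll D^2$. They arise entirely from the amplitude response. The usual sinusoidal phase equation has $B=0$ and misses them, in line with the known absence of clusters in such models [18].

The second example is the phase oscillator with $Z=2\cos\phi+2\cos2\phi$. It is driven by Gaussian noise whose spectrum vanishes only at $\pm\omega$, such as $P=(\Omega^2-\omega^2)^2/(\Omega^2+\omega^2)^3$. Then $m_1=2$, and eq. (11) gives

$$\mathcal T_1=\frac{9\omega}{(\Omega-\omega)(\Omega+2\omega)},\qquad \mathcal T_3=\frac{\omega}{(\Omega+\omega)(\Omega+2\omega)}.$$

Thus $g_1,g_3>0$ and $m_2=1$. For $\epsilon\ll D$, the weight of the antiphase peak relative to the in-phase peak is asymptotically

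$$\Big[1+\frac{4(g_1+g_3)D^2}{\epsilon h}\Big]^{-1/2}.$$

Equation (1) predicts the ratio one. In fact, the antiphase peak disappears when $\epsilon\ll D^2$.

The third example shows that every order $k\ge2$ occurs. Take

$$\dot\phi=\omega+\sqrt D\,(\xi_1+2\xi_2\cos\phi).$$

The noises $\xi_1,\xi_2$ are independent and Gaussian. Their filter has a smooth transfer function that is nonzero exactly on $(-\Omega_c,\Omega_c)$. If $(k-1)\Omega_c<\omega<k\Omega_c$, then $k_1=k$ and $n_1=1$ (Appendix D). Although the noise has no power at or above $\omega$, it synchronizes the oscillators once $\epsilon\ll D^k$.

## Summary and discussions

We have proved that the phase difference follows eq. (8), a finite sum of resonances of different orders, uniformly over all polynomial ratios of independent to common noise. The recursion (5)–(7) computes its coefficients for any smooth oscillator and any local noise. The formula gives the range of validity of the first-order theory and describes the synchronization and clustering outside that range.

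The constant in eq. (9) depends on the noise, so spectral lines that narrow as $D\to0$ are not covered. Neither are heavy tails, long-range correlations or $\epsilon=0$. All results here are analytical.

## Appendix A: Proof of Lemma 1

Put $x^\circ=S(\phi(x))$. On $U$, the map $\Phi_\tau$ is bounded in every $C^r$, and $\Phi_\tau(x)-\Phi_\tau(x^\circ)$ decays exponentially in every $C^r$. Indeed, in phase and transverse coordinates the phase rotates rigidly. The transverse variational equations of each order are exponentially stable, with exponentially decaying forcing. Therefore

$$u^\perp(x,t)=\int_0^\infty\big[R(\Phi_\tau x,t+\tau)-R(\Phi_\tau x^\circ,t+\tau)\big]d\tau\tag{A.1}$$

is local, and it satisfies $(\partial_t+F\cdot\nabla)u^\perp=-R(x,t)+R(x^\circ,t)$.

It remains to solve $(\partial_t+\omega\partial_\psi)u^\parallel=-y$ on the circle, where $y=(1-\Pi_m)R$. Then $u=u^\perp+u^\parallel(\phi,t)$. The mean $\mathbb Ey$ has no zeroth harmonic and is removed by its zero-mean antiderivative, so we may assume $\mathbb Ey=0$.

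Let $\mathbb E_t$ denote conditioning on the increments of $W$ before $t$. Set

$$u^\parallel(\psi,t)=\int_0^\infty\mathbb E_t\,y(\psi+\omega\tau,t+\tau)\,d\tau-\int_{-\infty}^0(1-\mathbb E_t)\,y(\psi+\omega\tau,t+\tau)\,d\tau.\tag{A.2}$$

By locality, both integrands decay faster than any power of $|\tau|$, in every moment of every $C^r$ norm. Restricting to $|\tau|\le L/2$ and replacing $y$ by $y^{L/2}$ shows that $u^\parallel$ is local.

For fixed $x$, write $y_\tau=y(x+\omega\tau,\tau)$. Then

$$u^\parallel(x+\omega t,t)-u^\parallel(x,0)+\int_0^ty_\tau\,d\tau=\int_{-\infty}^{\infty}(\mathbb E_t-\mathbb E_0)y_\tau\,d\tau.$$

The right side is a martingale, and its increments over successive periods are stationary and orthogonal. By eq. (3), each has variance $T_0\sum_l\mathcal P_l[y]=0$. The martingale therefore vanishes, which is the required equation. That equation also provides a version of $u$ that is absolutely continuous in time. ∎

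## Appendix B: Proof of Theorem 2

We may assume that $M$ is an integer, $\delta<1/2$ and $\varphi(0)=0$. Choose $K\ge4M+2$ at least as large as every $k_i$, and put $L=\sigma^{-\delta'}$. The notation $\tilde O(b)$ means a deterministic bound $CL^cb$, where $c$ depends only on $K$. We choose $\delta'>0$ so small that $L^c\le\sigma^{-\delta}$ for each of the finitely many exponents that occur.

**Step 1: bounds on $v$.** Put $w=\sqrt v$ and $d_j(\theta)=|1-e^{im_j\theta}|$. Then

$$s/C\le w\le C\sigma,\qquad |w'|\le C\sigma,\qquad \sigma^jd_j\le Cw\quad(0\le j\le K).\tag{B.1}$$

The first bound follows from (ii) and $\epsilon\le D$. The second follows from $|v''|\le C\sigma^2$ and the inequality $v'^2\le2v\sup|v''|$ for nonnegative functions.

For the third, $m_j$ is an integer combination of finitely many $l$ with $k(l)\le j$ and $g_l>0$. Hence $d_j\le C\sum|1-e^{il\theta}|$, summed over these $l$. By eq. (8), each term is at most $C\sigma^{-j}w$.

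**Step 2: a martingale for one oscillator.** Let $\hat V_{pq}=V_{pq}^L$ if $\|V_{pq}^L\|_{C^{K+2}}\le L$, and let $\hat V_{pq}=0$ otherwise. In every moment, this changes $V_{pq}$ by less than any power of $\sigma$. The term $\hat V_{p0}$ is still common to both oscillators and still has its harmonics in $m_p\mathbb Z$.

Let $\mathcal G_t$ be generated by the initial states and the increments of $W$ before $t+L$. Consider a bounded stationary field $u(\psi,t)$ that depends only on the increments in $[t-L,t+L]$. Write $\bar u=\mathbb Eu$, and let $\langle u\rangle$ be the phase average of $\bar u$. Define

$$\mathcal Ru=\int_0^{2L}\mathbb E\big[(u-\bar u)(\psi+\omega\tau,t+\tau)\,\big|\,\mathcal G_t\big]d\tau-\omega^{-1}\partial_\psi^{-1}(\bar u-\langle u\rangle),$$

where the antiderivative has zero mean. The field $\mathcal Ru$ depends on the same window of increments. The operator $\mathcal R$ acts on each harmonic separately and increases uniform $C^r$ bounds by at most a factor $CL$.

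The upper limit $2L$ can be replaced by $\infty$. Consequently, for fixed $x$,

$$\mathcal Ru(x+\omega t,t)+\int_0^t(u-\langle u\rangle)(x+\omega\tau,\tau)\,d\tau\tag{B.2}$$

is a $\mathcal G_t$-martingale. Now let $\psi(t)$ be adapted and Lipschitz. Substitute $x=\psi(t)-\omega t$ at the points of a partition and refine it. This shows that $\mathcal Ru(\psi(t),t)$ is a martingale plus the time integral of the drift

$$-(u-\langle u\rangle)+(\dot\psi-\omega)\,\partial_\psi\mathcal Ru.$$

For multi-indices $\alpha=(p,q)$ of total order $1,\dots,K$, define recursively

$$u_\alpha=\hat V_\alpha+\sum_{\beta+\beta'=\alpha}\hat V_\beta\,\partial_\psi\chi_{\beta'},\qquad \chi_\alpha=\mathcal Ru_\alpha.$$

Put $\chi=\sum\sigma^ps^q\chi_{pq}$ and $\bar\omega=\omega+\sum\sigma^ps^q\langle u_{pq}\rangle$. Then $\|\chi_\alpha\|_{C^2}=\tilde O(1)$, and $\bar\omega$ is the same for both oscillators. By induction, $\chi_{p0}$ is common and has its harmonics in $m_p\mathbb Z$.

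Suppose that $\dot\psi=\omega+\hat V(\psi,t)+b$, with constant $b$ and a $\mathcal G_0$-measurable initial value. In the drift of $\psi+\chi$, all nonconstant terms through order $K$ cancel, except those containing $b$. Hence

$$\psi+\chi(\psi,t)\ \text{ has drift }\ \bar\omega+O(|b|+\sigma^K).\tag{B.3}$$

**Step 3: comparison with eq. (2).** By Markov's inequality, outside an event of probability $O(\sigma)$, the integral of $\sigma|\xi|+s|\eta^{(j)}|$ over each unit interval in $[0,T]$ is less than $\sigma^{1/2}$. The Lyapunov function then keeps both trajectories in $U$.

On this event, eq. (4) shows that $\psi=\Psi(X(t),t)$ satisfies

$$\dot\psi=\omega+\hat V(\psi,t)+e(t),\qquad \mathbb E|e(t)|\le C\sigma^{K+1}.$$

The error $e$ need not be adapted, so we use a comparison argument. Let $\hat\psi$ solve the same equation with $e=0$ and $\hat\psi(0)=\Psi^L(X(0),0)$. Put $b=\sigma^{K/2}$. Since $T\le\sigma^{-2M}$, outside another event of probability $O(\sigma)$ we have

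$$|\psi(0)-\hat\psi(0)|+\int_0^T|e|\,dt\le b.$$

As $|\partial_\psi\hat V|\le1$, the function $\psi-\int_0^te$ solves the equation for $\hat\psi$ up to a pointwise error of at most $b$. Both it and $\hat\psi$ therefore lie between the adapted solutions of

$$\dot\psi^\pm=\omega+\hat V(\psi^\pm,t)\pm b,\qquad \psi^\pm(0)=\hat\psi(0)\pm b.$$

Equation (B.3) and $|\partial_\psi\chi|\le1/2$ give $\mathbb E(\psi^+-\psi^-)\le Cb(1+T)\le C\sigma$. Also, $\Psi-\phi$ is $O(\sigma)$ in mean, uniformly on $U$. Thus replacing $\theta$ by $\vartheta=\hat\psi^{(1)}-\hat\psi^{(2)}$ changes the left side of eq. (9) by $O(\sigma)$.

**Step 4: the increment over one period.** For a field $u$ defined for both oscillators, write

$$[u](\psi,\vartheta,t)=u^{(1)}(\psi,t)-u^{(2)}(\psi-\vartheta,t).$$

With $n_0=0$, define the leading parts

$$V^*=\sum_i\sigma^{k_i}(\Pi_{n_i}-\Pi_{n_{i-1}})\hat V_{k_i0}+s\hat V_{01},\qquad \chi^*=\mathcal RV^*.$$

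A common term of order $\sigma^p$ with harmonics in $m_j\mathbb Z$ has period $2\pi/m_j$, or is independent of $\psi$ if $m_j=0$. By eq. (B.1), its bracket is $\tilde O(\sigma^pd_j)=\tilde O(\sigma^{p-j}w)$. Every term with $q\ge1$ is $\tilde O(s)=\tilde O(w)$.

It follows that the brackets of $\hat V,\chi,V^*,\chi^*$ and their $\psi$-derivatives are $\tilde O(w(\vartheta))$. Their $\vartheta$-derivatives are $\tilde O(\sigma)$.

In $\hat V-V^*$ and $\chi-\chi^*$, the common terms of order $p$ have their harmonics in $m_{p-1}\mathbb Z$, and the other terms are $\tilde O(\sigma s)$. Therefore

$$|[\hat V-V^*]|+|[\chi-\chi^*]|=\tilde O(\sigma w).\tag{B.4}$$

Let $t_n=nT_0\ge2L$. At the earlier time $t_*=t_n-2L$, put

$$\vartheta_*=\vartheta(t_*),\qquad x_*=\hat\psi^{(1)}(t_*)-\omega t_*,\qquad w_*=w(\vartheta_*).$$

We have $\dot\vartheta=[\hat V]=\tilde O(w)$ and $|w'|\le C\sigma$. Hence, on $[t_*,t_{n+1}]$,

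$$\vartheta-\vartheta_*=\tilde O(w_*),\qquad \hat\psi^{(1)}-x_*-\omega t=\tilde O(\sigma).$$

Within a distance $\tilde O(w_*)$ of $\vartheta_*$, the function $w$ lies between $w_*/2$ and $2w_*$.

Set $\tilde\vartheta=\vartheta+[\chi]$ along the solution, and let $I_n=\tilde\vartheta(t_{n+1})-\tilde\vartheta(t_n)$. By eq. (B.3),

$$\mathbb E[I_n\,|\,\mathcal G_{t_n}]=O(\sigma^K).\tag{B.5}$$

Freezing the slow variables and using eq. (B.4) gives

$$I_n=N_n(x_*,\vartheta_*)+\tilde O(\sigma w_*),\qquad N_n(x_*,\vartheta_*)=\tilde O(w_*),\tag{B.6}$$

where

$$N_n(x,\vartheta)=\int_{t_n}^{t_{n+1}}[V^*](x+\omega t,\vartheta,t)\,dt+[\chi^*](x+\omega t,\vartheta,t)\Big|_{t_n}^{t_{n+1}}.$$

Fix $(x,\vartheta)$. Since $\langle[V^*]\rangle=0$, eq. (B.2) shows that the $N_n$ are stationary martingale differences. Equation (3) then gives $\mathbb EN_n^2=T_0\sum_l\mathcal P_l[[V^*]]$.

The common part and the two independent parts of $[V^*]$ are uncorrelated. Without truncation, the sum would equal

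$$\sum_lD^{k(l)}g_l\,|1-e^{-il\vartheta}|^2+2\epsilon h=v(\vartheta).$$

Truncation changes it by less than any power of $\sigma$. Indeed, this holds for the covariances at $|\tau|\le2L$. Beyond that range the truncated covariances vanish and the original ones decay rapidly.

Finally, $v\ge2h\sigma^{2M}$, and the random function $N_n$ is independent of $\mathcal G_{t_*}$. Hence

$$\mathbb E[N_n(x_*,\vartheta_*)^2\,|\,\mathcal G_{t_*}]=T_0\,v(\vartheta_*)\,(1+O(\sigma)).\tag{B.7}$$

**Step 5: a test function.** Put $\bar\varphi=\int\varphi f$. Since $f\propto1/v$, the equation $\frac12vQ''=\varphi-\bar\varphi$ has a periodic solution of zero mean. By eq. (B.1),

$$|Q|+|Q'|\le C/\epsilon,\qquad |Q''|\le C/w^2,\qquad |Q'''|\le C\sigma/w^3\ \text{ a.e.}\tag{B.8}$$

Taylor's formula and eq. (B.6) give

$$Q(\tilde\vartheta(t_{n+1}))-Q(\tilde\vartheta(t_n))=Q'(\tilde\vartheta(t_n))\,I_n+\tfrac12Q''(\vartheta_*)N_n^2+\tilde O(\sigma).$$

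All powers of $w_*$ cancel in the remainder, which is why the estimate is uniform in $\epsilon$.

By eq. (B.5), the first term on the right has mean $O(\sigma^K/\epsilon)=O(\sigma)$. By eq. (B.7), the second has mean $T_0\,\mathbb E[\varphi(\vartheta_*)-\bar\varphi]+O(\sigma)$. Moreover, $\varphi(\vartheta_*)$ differs by $\tilde O(\sigma)$ from the average of $\varphi(\vartheta)$ over $[t_n,t_{n+1}]$.

We sum over $n$. The left side telescopes to $O(1/\epsilon)$, and the omitted end intervals contribute $O(L)=O(1/\epsilon)$. Dividing by $T$ and using Step 3 proves eq. (9). ∎

## Appendix C: Proofs of the corollaries

**Corollary 3.** The uniform limit follows directly from eq. (8). Suppose that $\epsilon\ll D^{k_1}$.

The function $\gamma_1$ has period $2\pi/n_1$ and vanishes only at the points $\theta_a$. Thus $\gamma_1(\theta_a+x)\sim cx^2$, with the same $c>0$ for every $a$.

Put $\beta=v/2-D^{k_1}\gamma_1$, so that $\beta\ll D^{k_1}$. As in eq. (B.1), $\sqrt\beta$ has Lipschitz constant $o(D^{k_1/2})$. Consequently, as $x,D\to0$,

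$$\tfrac12v(\theta_a+x)=(1+o(1))\big[cD^{k_1}x^2+\beta(\theta_a)\big].$$

The integral of $2/v$ near $\theta_a$ is therefore asymptotic to $\pi[cD^{k_1}\beta(\theta_a)]^{-1/2}$. The rest of the circle contributes $O(D^{-k_1})$, which is negligible. This gives the stated weights.

The two special cases follow because $\gamma_1,\dots,\gamma_i$ vanish simultaneously exactly on $(2\pi/n_i)\mathbb Z$. ∎

**Corollary 4.** Treat $\Delta$ as a third expansion parameter in eq. (4) and Step 2, and keep all harmonics in the terms that contain it. The additional terms in $[\hat V]$ and $[\chi]$ are $\tilde O(|\Delta|)=\tilde O(\sigma w)$. Thus eqs. (B.6) and (B.7) are unchanged. The right side of eq. (B.5) becomes $T_0\Delta(1+\tilde O(\sigma))+O(\sigma^K)$.

By the Fredholm alternative, there is a zero-mean periodic $Q$ with

$$\tfrac12vQ''+\Delta Q'=\varphi-\bar\varphi.$$

Evaluating this at the extrema of $Q'$ gives $|\Delta Q'|\le C$. The equation and its derivative then yield eq. (B.8), because $|\Delta|\le C\sigma w$. Also,

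$$\Delta\,[Q'(\tilde\vartheta(t_n))-Q'(\vartheta_*)]=\tilde O(\sigma).$$

Step 5 now applies as before. ∎

## Appendix D: Derivations of eq. (10) and the third example

**Equation (10).** Write $m=m_1$. From eq. (5),

$$R_{20}=\xi\,G\cdot\nabla\Psi_{10}-\xi\,(\Pi_mZ)'\,\Psi_{10}.$$

The function $\Psi_{10}=u^\perp+u^\parallel$ is linear in $\xi$. For an input $e^{i\Omega t}$, the transfer function of $u^\parallel$ is

$$-\sum_{n\notin m\mathbb Z}\frac{Y_ne^{in\psi}}{i(\Omega+n\omega)}.$$

On the cycle, $u^\perp=0$ and $G\cdot\nabla\Psi_{10}=Z\,\partial_\psi u^\parallel+G^\perp\cdot\nabla u^\perp$. By eq. (A.1), the last term has transfer function $\int_0^\infty e^{i\Omega\tau}B(\psi,\tau)\,d\tau$.

The $l$th harmonic of $R_{20}$ is therefore $\xi$ times a filtered copy of $\xi$, with transfer function

$$t_l(\Omega)=B_l(\Omega)-\sum_{n\notin m\mathbb Z}\frac{Y_nY_{l-n}}{\Omega+n\omega}\big[n-(l-n)\mathbf 1_{\{l-n\in m\mathbb Z\}}\big].$$

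Wick's theorem gives eq. (10) with $\mathcal T_l(\Omega)=t_l(\Omega)+t_l(-l\omega-\Omega)$.

In the second term, replace $n$ by $l-n$. Since $l\notin m\mathbb Z$, at most one of $n$ and $l-n$ lies in $m\mathbb Z$. In each of the three possible cases, the coefficient of $Y_nY_{l-n}/(\Omega+n\omega)$ adds up to $l-2n$. This is eq. (11).

The poles cause no divergence. If $Y_nY_{l-n}\ne0$, the definition of $m_1$ forces $P(n\omega)P((l-n)\omega)=0$. Zeros of the smooth nonnegative function $P$ are at least double.

**The third example.** Frequencies add under multiplication, and solving eq. (5) away from resonance is a linear filtering operation. By induction, $R_{p0}$ has its spectrum in $[-p\Omega_c,p\Omega_c]$ for $p\le k$. Hence $m_p=0$ for $p<k$, and $\Gamma_{p0}=0$ for $p\le k$.

For $p<k$, every term of $\Psi_{p0}$ contains $\xi_2$. The part linear in $\xi_2$ is $y_p(t)e^{i\phi}+\text{c.c.}$, where

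$$(\partial_t+i\omega)y_1=-\xi_2,\qquad (\partial_t+i\omega)y_p=-i\xi_1y_{p-1}\quad(1<p<k).$$

The part of the first harmonic of $R_{k0}$ that is linear in $\xi_2$ is thus $i\xi_1y_{k-1}$.

Consider the point at which all $k$ input frequencies equal $-\omega/k$. It lies inside the band and on the resonance plane, where the frequencies sum to $-\omega$. At this point the symmetrized transfer function is continuous, with modulus

$$\prod_{p=1}^{k-1}\frac1{\omega(1-p/k)}>0.$$

The Wiener chaos component of degree $k-1$ in $\xi_1$ and degree one in $\xi_2$ therefore has positive resonant power. It is uncorrelated with all other components, so $\mathcal P_1[R_{k0}]>0$. Hence $k_1=k$ and $n_1=1$. ∎

## References

[1] Mainen Z. F. and Sejnowski T. J., *Science* **268** (1995) 1503.

[2] Uchida A., McAllister R. and Roy R., *Phys. Rev. Lett.* **93** (2004) 244102.

[3] Teramae J.-N. and Tanaka D., *Phys. Rev. Lett.* **93** (2004) 204103.

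[4] Nakao H., Arai K. and Kawamura Y., *Phys. Rev. Lett.* **98** (2007) 184101.

[5] Kurebayashi W., Fujiwara K. and Ikeguchi T., *EPL* **97** (2012) 50009; arXiv:1402.1839.

[6] Yoshimura K., Davis P. and Uchida A., *Prog. Theor. Phys.* **120** (2008) 621.

[7] Burton S. D., Ermentrout G. B. and Urban N. N., *J. Neurophysiol.* **108** (2012) 2115; Zhou P., Burton S. D., Urban N. N. and Ermentrout G. B., *Front. Comput. Neurosci.* **7** (2013) 113.

[8] Kurebayashi W., Ishii T., Hasegawa M. and Nakao H., *EPL* **107** (2014) 10009.

[9] Goldobin D. S., Teramae J.-N., Nakao H. and Ermentrout G. B., *Phys. Rev. Lett.* **105** (2010) 154101.

[10] Gurevich E. and Kenneth O., *Phys. Rev. A* **79** (2009) 063617.

[11] Lugan P. *et al.*, *Phys. Rev. A* **80** (2009) 023605.

[12] Malicet D., *Lyapunov exponent of random dynamical systems on the circle*, arXiv:2006.15397.

[13] Shalova A., *Random Quadratic Form with random forcing: Metastable synchronization by noise*, arXiv:2608.16664.

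[14] Arnold L., *Random Dynamical Systems* (Springer) 1998, Chapter 8.

[15] Gordin M. I., *Soviet Math. Dokl.* **10** (1969) 1174.

[16] Kushner H. J., *Approximation and Weak Convergence Methods for Random Processes* (MIT Press) 1984.

[17] Guckenheimer J., *J. Math. Biol.* **1** (1975) 259.

[18] Gong C. C., Zheng C., Toenjes R. and Pikovsky A., *Chaos* **29** (2019) 033127.
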